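# Fractional derivative norms for arbitrary radial weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moreno, Peláez and de la Rosa proved that $\sup\widehat\mu(|z|)|D^\mu f(z)|$ is an equivalent norm on the Bloch space exactly when $\mu$ is two-sided doubling. We determine when $D^\mu$ is an isomorphism between two radial mixed norm spaces with the same exponents $0<p,q\le\infty$. All three weights are arbitrary. The answer is a convexity condition on moments, and it takes three different forms according to the exponents. We also characterize the weights for which the reverse Littlewood–Paley inequality holds, a problem left open by Peláez and Rättyä.

## 1. Introduction

A *radial weight* is a finite positive measure $\mu$ on $(0,1)$ with $\widehat\mu(r)=\mu([r,1))>0$ for $r<1$. Put $\mu_x=\int r^x\,d\mu$. For $f$ analytic in the unit disc, with integral means $M_p(r,f)$, write
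$$m*f=\sum m(n)\widehat f(n)z^n,\qquad D^\mu f=\sum\frac{\widehat f(n)}{\mu_{2n+1}}z^n,$$
$$\|f\|_{\mathcal B^\mu}=\sup_z\widehat\mu(|z|)|D^\mu f(z)|,\qquad \|f\|_{A^p_\omega}^p=\int M_p^p(r,f)\,d\omega .$$
The Bloch space $\mathcal B$ is $\mathcal B^{dr}$. A nonincreasing function $W$ is *doubling* if $W(r)\lesssim W(\frac{1+r}2)$. We use the usual classes of weights:

- $\mu\in\widehat{\mathcal D}$ if $\widehat\mu$ is doubling.
- $\mu\in\check{\mathcal D}$ if $\widehat\mu(r)\ge C\widehat\mu(1-\frac{1-r}K)$ for some $C,K>1$. Put $\mathcal D=\widehat{\mathcal D}\cap\check{\mathcal D}$.
- $\mu\in\mathcal M$ if $\mu_x\ge C\mu_{Kx}$ for some $C,K>1$ and all $x\ge1$.

### Previous results

Moreno, Peláez and de la Rosa [MPR] proved that $\mathcal B\subset\mathcal B^\mu$, $\mathcal B=\mathcal B^\mu$ and $\mu\in\mathcal D$ are equivalent. Bellavita, Moreno, Nikolaidis and Peláez [BMNP] proved analogues for $H^p$, BMOA and the Besov spaces $B_p$. For $B_p$ with $p\le1$ they assume $\mu\in\widehat{\mathcal D}$.

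Assuming $\mu\in\mathcal D$, Peláez and de la Rosa [PRo] proved that $\|f\|_{A^p_\omega}\asymp\|D^\mu f\|_{A^p_{\widehat\mu^p\omega}}$ if and only if $\omega\in\mathcal D$. The case of ordinary derivatives is due to Peláez and Rättyä [PR2]. For the inequality $\lesssim$ alone, they showed that $\omega\in\check{\mathcal D}$ is sufficient and that the strictly weaker condition $\omega\in\mathcal M$ is necessary. They left its characterization open for $p$ not an even integer.

In these results the weight on the derivative side is prescribed. For the ordinary derivative with other weights, there are sufficient conditions for regular weights [PaP], examples where no formula exists [PR1], and the criteria of Harutyunyan and Lusky for sup-norms [HL1].

### New results

Fix $0<p,q\le\infty$. A *radial space* $X$ consists of the analytic $f$ with $\|f\|_X=[M_p(\cdot,f)]_X<\infty$, where
$$[F]_X=\Big(\int F^q\,d\omega\Big)^{1/q}\quad(q<\infty),\qquad [F]_X=\sup_{0<r<1}v(r)F(r)\quad(q=\infty).$$
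Here $\omega$ is any radial weight. The function $v\ge0$ is bounded, tends to $0$ at $1$, and does not vanish identically near $1$. For $p=q=\infty$ we write $X=H^\infty_v$.

A *profile* is a continuous convex function $\phi$ on $[0,\infty)$ with $\phi(x)\to-\infty$ and $\phi(x)=o(x)$. The functions
$$\phi_X(x)=\log[r^x]_X,\qquad \theta_\mu(x)=\log\mu_{2x+1}$$
are profiles. For convex $\phi$ and $I=[x,y]\subset[0,\infty)$ put
$$\Delta_\phi(I)=\phi(x)+\phi(y)-2\phi\big(\tfrac{x+y}2\big).$$
Call $I$ *$\phi$-flat* if $\Delta_\phi(I)\le1$. Let $N_\phi(I)$ be the least number of $\phi$-flat intervals that cover $I$. Define $\psi\prec\phi$ to mean that, uniformly in $I$,
$$\begin{cases}\Delta_\psi(I)\lesssim1+\Delta_\phi(I)&\text{if }p\le1\text{ or }p=\infty,\\ N_\psi(I)\lesssim N_\phi(I)&\text{if }1<p<\infty,\ (p,q)\ne(2,2),\\ \text{no condition}&\text{if }p=q=2.\end{cases}$$
Write $\psi\sim\phi$ if $\psi\prec\phi$ and $\phi\prec\psi$. A *multiplier* is a complex sequence $\lambda$ with $|\lambda(n)|^{1/n}\to1$.

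**Theorem 1.** Let $X,Y$ be radial spaces with the same exponents, and let $\mu,\eta$ be radial weights.

(a) $\|D^\mu f\|_Y\asymp\|f\|_X$ if and only if $\|z^n\|_Y\asymp\mu_{2n+1}\|z^n\|_X$ and $\theta_\mu\prec\phi_X$. Given $X$ and $\mu$, some $Y$ always satisfies the first of these two conditions.

(b) Suppose $\theta_\eta\prec\phi_X$. Then $\|D^\mu f\|_Y\asymp\|D^\eta f\|_X$ if and only if this holds for monomials and $\phi_X\sim\phi_Y$.

(c) Some multiplier satisfies $\|\lambda*f\|_Y\asymp\|f\|_X$ if and only if $\phi_X\sim\phi_Y$.

(d) If $\theta_\mu\prec\phi_X$, each of the inequalities $\|D^\mu f\|_Y\lesssim\|f\|_X$ and $\|f\|_X\lesssim\|D^\mu f\|_Y$ holds if and only if it holds for monomials.

The hypothesis in (b) is used only for sufficiency, and we claim no criterion without it. By the closed graph theorem, equivalence of the quasi-norms is the same as equality of the spaces.

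For nonincreasing $W>0$ put $\ell_W(r,s)=1+\log\frac{W(r)}{W(s)}$, where $0\le r\le s<1$.

**Theorem 2.** Let $\eta\in\widehat{\mathcal D}$ and let $\mu$ be any radial weight. Let $v>0$ be nonincreasing on $[0,1)$ with $v(1^-)=0$.

(a) $\mathcal B^\eta\subset\mathcal B^\mu$ if and only if $\mu\in\widehat{\mathcal D}$ and $\ell_{\widehat\eta}\lesssim\ell_{\widehat\mu}$.

(b) $\|D^\mu f\|_{H^\infty_v}\asymp\|f\|_{\mathcal B^\eta}$ if and only if $v\asymp\widehat\mu$ and $\ell_{\widehat\mu}\asymp\ell_{\widehat\eta}$.

(c) Some multiplier satisfies $\|\lambda*f\|_{H^\infty_v}\asymp\|f\|_{\mathcal B^\eta}$ if and only if $\ell_v\asymp\ell_{\widehat\eta}$.

Iterating the definitions shows that $\ell_{\widehat\mu}\lesssim\ell_{1-r}$ means $\mu\in\widehat{\mathcal D}$, and that $\ell_{1-r}\lesssim\ell_{\widehat\mu}$ means $\mu\in\check{\mathcal D}$. So the theorem of [MPR] is the case $\eta=dr$, $v=\widehat\mu$. If $\mu\notin\mathcal D$, no choice of $v$ makes $D^\mu$ describe $\mathcal B$.

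**Corollary 3.** Let $\mu,\nu,\omega$ be radial weights.

(a) For $0<p\le1$, $\|D^\mu f\|_{A^p_\nu}\asymp\|f\|_{B_p}$ if and only if $\nu\in\mathcal D$ and $\widehat\nu(r)\asymp\widehat\mu(r)^p/(1-r)$. For $d\nu=\widehat\mu^p(1-r)^{-2}dr$ the second condition is redundant. This removes the extra hypothesis in [BMNP].

(b) For $\mu\in\mathcal D$ and $0<p<\infty$, $p\ne2$, we have $\|D^\mu f\|_{A^p_\nu}\asymp\|f\|_{A^p_\omega}$ if and only if $\nu_x\asymp\mu_x^p\omega_x$ and
$$\inf_{x\ge1}\frac{\omega_x\,\omega_{(2K-1)x}}{\omega_{Kx}^2}>1\quad\text{for some }K>1.\tag{1.1}$$
In particular, $\|f\|_{A^p_\omega}\asymp|f(0)|+\|f'\|_{A^p_\nu}$ holds for some $\nu$ if and only if (1.1) holds.

**Theorem 4.** If $0<p<\infty$, $\mu\in\widehat{\mathcal D}$ and $\omega\in\mathcal M$, then $\|f\|_{A^p_\omega}\lesssim\|D^\mu f\|_{A^p_{\widehat\mu^p\omega}}$. Consequently, for absolutely continuous $\omega$, every $k\ge1$ and every $0<p<\infty$, the inequality
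$$\|f\|^p_{A^p_\omega}\lesssim\sum_{j<k}|f^{(j)}(0)|^p+\int M_p^p(r,f^{(k)})(1-r)^{kp}\,d\omega\tag{1.2}$$
holds if and only if $\omega\in\mathcal M$.

### Methods and conventions

Approximation of log-convex functions by positive power series goes back to Erdős and Kővári [EK]; see also Abakumov and Doubtsov [AD]. Block decompositions for general weights in the Banach range are due to Lusky [Lu] and Harutyunyan and Lusky [HL2]. For doubling weights, versions of Proposition 9 and Lemma 10 appear in [PR2, MP]. We prove the versions that we need.

We use Hardy's convexity theorem, the Hardy–Littlewood maximal theorem and Khinchin's inequality. We also use that the Riesz projection is $L^p$-bounded on trigonometric polynomials exactly when $1<p<\infty$.

It suffices to prove all inequalities for polynomials. Indeed, the dilates $f(\rho z)$ are uniform limits of their Taylor polynomials, and their quasi-norms increase to that of $f$. We write $\|f\|_p=M_p(1,f)$ and $\operatorname{sp}f=\{n:\widehat f(n)\ne0\}$.

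## 2. Convex functions

For continuous convex $\phi$,
$$\Delta_\phi(I)=\int_{\operatorname{int}I}\operatorname{dist}(u,\partial I)\,d\phi'(u).\tag{2.1}$$
So $\Delta_\phi$ is increasing and superadditive in $I$. Cutting off successive pieces with $\Delta_\phi=1$ gives $N_\phi\le1+\Delta_\phi$. By convexity, $\phi$ differs on $I$ from its chord by at most $\Delta_\phi(I)$.

It follows that, for all exponents:

- $\prec$ is transitive;
- $\psi\prec\phi$ whenever $\Delta_\psi\le\Delta_\phi+O(1)$;
- $\psi_1\prec\phi$ and $\psi_2\prec\phi$ imply $\psi_1+\psi_2\prec\phi$.

Profiles have bounded increments on unit intervals. Hence an inequality between sums of profiles extends, up to $O(1)$, from the integers to $[0,\infty)$.

**Lemma 5.** Let $\phi$ be a profile. There are lines $L_k(x)=\beta_k-t_kx\le\phi(x)$, with $t_k$ strictly decreasing to $0$, and points $0=y_{-1}<x_0<y_0<x_1<\cdots$ with the following properties. Put $\delta_k=t_k-t_{k+1}$, $h_k=1/(4\delta_k)$ and $h_{-1}=0$. Call $I_k=[y_{k-1}-h_{k-1},y_k+h_k]$ the *blocks* of $\phi$.

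1. $L_{k+1}(x)-L_k(x)=\delta_k(x-y_k)$, $\ [y_k-h_k,y_k+h_k]\subset[x_k,x_{k+1}]$, and $h_k\to\infty$.
2. $\phi-L_k\le\frac14$ on $[y_{k-1},y_k]$ and $\phi-L_k\le\frac12$ on $I_k$. In particular $I_k$ is flat.
3. $L_j-L_k\le(2-|j-k|)/4$ on $I_k$.
4. If the midpoint of $I$ lies in $[y_{k-1},y_k]$, then $\phi-L_k\le\Delta_\phi(I)+\frac12$ on $I$. The number of blocks meeting $I$ is between $N_\phi(I)$ and $17N_\phi(I)$.

*Proof.* Let $L_0$ support $\phi$ at a point $x_0>0$ with $\phi(0)-\phi(x_0)\le\frac14$. Suppose $L_k$ supports $\phi$ at $x_k$. Its slope is negative and $\phi=o(x)$, so there is $y_k>x_k$ with $(\phi-L_k)(y_k)=\frac14$.

Consider $(\phi(x)-L_k(y_k))/(x-y_k)$ for $x>y_k$. It tends to $+\infty$ at $y_k$, tends to $0$ at infinity, and takes negative values. So it attains a negative minimum $-t_{k+1}>-t_k$ at some $x_{k+1}$. The line $L_{k+1}$ through $(y_k,L_k(y_k))$ with this slope supports $\phi$ at $x_{k+1}$.

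The function $\phi-L_k$ is nondecreasing to the right of $x_k$. Hence $\delta_k(x_{k+1}-y_k)=(\phi-L_k)(x_{k+1})\ge\frac14$. Similarly $\delta_k(y_k-x_k)\ge\frac14$. Since $\sum\delta_k\le t_0$, we get $h_k\to\infty$, and therefore $x_k\to\infty$ and $t_k\to0$. This proves (1). Part (2) follows from (1) and convexity.

On $I_k$, part (1) gives $L_{k+1}-L_k\le\frac14$ and $L_{j+1}-L_j\le-\frac14$ for $j>k$. The symmetric bounds hold for smaller indices. This proves (3).

For (4), the two endpoint values of the nonnegative convex function $\phi-L_k$ have sum at most $\Delta_\phi(I)+\frac12$. On $I_j$, part (3) gives $\phi-L_k\ge(|j-k|-2)/4$. So a flat $I$ meets $I_j$ only if $|j-k|\le8$. Conversely, the blocks are flat and cover $[0,\infty)$. ∎

By (2) and (3), with constants depending only on $s\in(0,\infty]$,
$$e^{\phi(x)}\asymp\big\|(e^{L_k(x)})_k\big\|_{\ell^s}.\tag{2.2}$$
Applying (2.1) to $\max_kL_k$ gives
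$$\Delta_\phi(I)=\sum_{y_k\in I}\delta_k\operatorname{dist}(y_k,\partial I)+O(1).\tag{2.3}$$

By (2.2), *every profile equals $\phi_Z+O(1)$ for some radial space $Z$, and $\theta_\mu+O(1)$ for some $\mu$.* For $Z$, place the mass $e^{q\beta_k}$ at $e^{-t_k}$; if $q=\infty$, let $v=e^{\beta_k}$ there and $v=0$ elsewhere. For $\mu$, place the mass $e^{\beta_k+t_k/2}$ at $e^{-t_k/2}$.

**Lemma 6.** Let $\phi,\psi$ be profiles. If $\Delta_\psi$ is bounded on $\phi$-flat intervals, then $\Delta_\psi\lesssim1+\Delta_\phi$.

*Proof.* Use the blocks of $\phi$. Let $\Lambda_k$ be the affine function that agrees with $\psi$ at $y_{k-1}$ and $y_k$. On $I_k$, $\psi$ is within $O(1)$ of an affine function, and $|I_k|\le2(y_k-y_{k-1})$. So $\psi-\Lambda_k=O(1)$ on $I_k$.

Thus $\Lambda_{k+1}-\Lambda_k$ vanishes at $y_k$ and is $O(1)$ at $y_k+h_k$, so its slope is $O(\delta_k)$. Apply (2.1) to $\max_k\Lambda_k=\psi+O(1)$ and compare with (2.3). ∎

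## 3. Decomposition of radial spaces

**Lemma 7.** For every polynomial $f\ne0$ there are $c_j>0$ and $\xi_j\ge0$ such that
$$M_p(\max(r,1/e),f)\asymp\|(c_jr^{\xi_j})_j\|_{\ell^s},\qquad0<r\le1,$$
with constants depending only on $s\in(0,\infty]$. Consequently, $\|z^n\|_X\lesssim\|z^n\|_Y$ implies $\|f\|_X\lesssim\|f\|_Y$.

*Proof.* By Hardy's theorem, $F(t)=M_p(e^{-\min(t,1)},f)$ is nonincreasing and log-convex. So $G(t)=\log F(t)-\log(1+t)$ is a profile, and $F\asymp F(1)+e^G$. Apply (2.2) to $G$ and put $r=e^{-t}$.

Now take $s=q$. We have $M_p(1/e,f)\lesssim\|f\|_X$. Interchanging sum and integral, or two suprema, therefore gives $\|f\|_X\asymp\|(c_je^{\phi_X(\xi_j)})_j\|_{\ell^q}$. The same holds for $Y$, and $\phi_X\le\phi_Y+O(1)$. ∎

Let $L_k$ and $I_k$ belong to $\phi_X$. Comparing $X$ with the space $Z$ above gives
$$\|f\|_X\asymp\big\|(\|e^{L_k}*f\|_p)_k\big\|_{\ell^q}.\tag{3.1}$$
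If $L$ is affine and $\operatorname{sp}f\subset I$, then
$$\|e^L*f\|_p\le(\max_Ie^L)\|f\|_p.\tag{3.2}$$
For decreasing $L$, factor out the lowest power of $z$ and use the monotonicity of $M_p$. For increasing $L$, first replace $f$ by $z^nf(1/z)$ with $n=\deg f$.

**Lemma 8.** If $L$ is affine, $|\phi_X-L|\le K$ on $I$, and $\operatorname{sp}f\subset I$, then $\|f\|_X\asymp\|e^L*f\|_p$. The constants depend only on $X$ and $K$.

*Proof.* By (3.2), $\|e^{L_j}*f\|_p\le\max_{\partial I}e^{L_j-L}\,\|e^L*f\|_p$. Now (3.1) and (2.2) give $\lesssim$. Lemma 5(4) gives $k$ with $L-L_k\le5K+\frac12$ on $I$. Then (3.2) and (3.1) give $\gtrsim$. ∎

Fix a smooth $\chi$ that equals $1$ on $(-\infty,-\frac14]$ and $0$ on $[\frac14,\infty)$. Put
$$\chi_k(x)=\chi(\delta_k(x-y_k)),\qquad\chi_{-1}=0,\qquad w_k=\chi_k-\chi_{k-1}.$$
On $[0,\infty)$, $w_k$ is supported in $I_k$ and $\sum w_k=1$.

**Proposition 9.** For every radial space, $\|f\|_X\asymp\|(\|w_k*f\|_X)_k\|_{\ell^q}$.

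*Proof.* Put $u_k=e^{L_k}*f$. By Lemma 8, $\|w_k*f\|_X\asymp\|w_k*u_k\|_p$. With $\tau=\min(1,p,q)$, Lemma 5(3) and (3.2) give
$$\|u_j\|_p^\tau\le\sum_ke^{\tau(2-|j-k|)/4}\|w_k*u_k\|_p^\tau.$$
Young's inequality in $\ell^{q/\tau}$ and (3.1) prove $\lesssim$.

For the converse, note that $w_k=1-(1-\chi_k)-\chi_{k-1}$. By (3.1) it suffices to prove
$$\|(1-\chi_k)*u_k\|_p+\|\chi_k*u_{k+1}\|_p\lesssim A:=\|u_k\|_p+\|u_{k+1}\|_p.\tag{3.3}$$
Write $\delta=\delta_k$ and put
$$g=e^{(L_k+L_{k+1})/2}*f,\qquad G(\zeta)=e^{L_k(y_k)+y_k\zeta}f(e^{-\zeta}).$$
For $t=t_k$, $t_{k+1}$ and $(t_k+t_{k+1})/2$, the value $|G(t-i\vartheta)|$ equals $|u_k|$, $|u_{k+1}|$ and $|g|$ at $e^{i\vartheta}$, respectively. By Hardy's theorem, the $L^p$ means of $|G(t-i\vartheta)|$ are at most $A$ for $t_{k+1}\le t\le t_k$.

Put $g^\#(\vartheta)=\sup_{|h|\le\delta}|g(e^{i(\vartheta+h)})|$. For $p<\infty$, subharmonicity on discs of radius $\delta/2$ gives
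$$g^\#(\vartheta)^p\lesssim\delta^{-2}\int_{t_{k+1}}^{t_k}\int_{-2\delta}^{2\delta}|G(t-i\vartheta-ih)|^p\,dh\,dt.$$
So $\|g^\#\|_p\lesssim A$. For $p=\infty$ this bound is immediate.

The two functions in (3.3) have the form $\Psi(\delta(\cdot-y_k))*g$, where $\Psi(s)$ is $(1-\chi(s))e^{-s/2}$ or $\chi(s)e^{s/2}$. Both are Schwartz functions. Write $\Psi(s)=\int\kappa(\xi)e^{is\xi}d\xi$. The modulus of either function at $e^{i\vartheta}$ is at most
$$\int|\kappa(\xi)|\,|g(e^{i(\vartheta+\delta\xi)})|\,d\xi\le\sum_{l\in\mathbb Z}g^\#(\vartheta+l\delta)\int_l^{l+1}|\kappa|.$$
The last integrals decay faster than any power of $|l|$, so (3.3) follows. ∎

**Lemma 10.** If $L$ is affine, $|\theta_\mu-L|\le K$ on $I$, and $\operatorname{sp}f\subset I$, then $\|D^\mu f\|_p\asymp\|e^{-L}*f\|_p$. The constants depend only on $p$ and $K$.

*Proof.* Put $m=e^{\theta_\mu-L}$. We must show $\|m^{\pm1}*f\|_p\lesssim\|f\|_p$. After shrinking and translating $I$, we may assume that $I=[0,n]$ with $n$ an integer. The case $n=0$ is trivial.

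The function $m$ is a positive mixture of real exponentials. Separating the decreasing ones from the increasing ones gives
$$m(x)=\int_{[0,\infty)}e^{-sx}d\sigma_0(s)+\int_{[0,\infty)}e^{-s(n-x)}d\sigma_1(s),$$
where $\sigma_0,\sigma_1$ are positive measures of mass at most $e^K$. For $0<x\le2n/3$ and $j\ge1$,
$$x^j|m^{(j)}(x)|\le\int(sx)^je^{-sx/2}\,d(\sigma_0+\sigma_1)(s).$$
So on this interval $x^jm^{(j)}$ is bounded in $L^\infty\cap L^1(dx/x)$, in terms of $j$ and $K$ only.

Fix a smooth $\gamma$ that equals $1$ on $[0,\frac13]$ and $0$ on $[\frac23,\infty)$. Since $e^{-K}\le m\le e^K$, the chain and product rules give the same bounds for $b(x)=m(x)^{\pm1}\gamma(x/n)$. Fix an integer $J>2+4/p$. Taylor's formula gives
$$b(x)=\frac{(-1)^{J+1}}{J!}\int_0^\infty(1-x/R)_+^J\,R^Jb^{(J+1)}(R)\,dR$$
for $x>0$, and by continuity for $x=0$. Hence $|b*f|\lesssim\sup_R|S_Rf|$ on the circle, where $S_Rf=(1-\cdot/R)_+^J*f$.

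We recall why this maximal function is bounded. Extend $(1-x)_+^Je^x$ from $[0,\infty)$ to a function in $C_c^{J-1}(\mathbb R)$. Fourier inversion gives
$$|S_Rf(e^{i\vartheta})|\lesssim\int(1+|\xi|)^{1-J}|f(re^{i(\vartheta+\xi/R)})|\,d\xi,\qquad r=e^{-1/R}.$$
This settles $p=\infty$. For $p<\infty$, let $U$ be the radial maximal function of the Poisson integral of $|f|^{p/2}$. The Poisson kernel satisfies $P_r(\alpha+\xi/R)\le(1+|\xi|)^2P_r(\alpha)$. By subharmonicity,
$$|f(re^{i(\vartheta+\xi/R)})|\le(1+|\xi|)^{4/p}U(\vartheta)^{2/p}.$$
So $\sup_R|S_Rf|\lesssim U^{2/p}$, and $\|U\|_2^2\lesssim\|f\|_p^p$.

Thus $\|b*f\|_p\lesssim\|f\|_p$. The piece $m^{\pm1}(1-\gamma(\cdot/n))$ is treated in the same way after the reflection $f\mapsto z^nf(1/z)$. ∎

## 4. Proof of Theorem 1

If $p=q=2$, the monomials are orthogonal and the equivalences are immediate. We exclude this case. Put $\phi=\phi_X$ and $\psi=\phi_Y$.

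### Necessity in (b) and (c)

Suppose $\|\lambda*f\|_Y\asymp\|f\|_X$. In (b), take $\lambda=e^{\theta_\eta-\theta_\mu}$. By symmetry it suffices to prove $\psi\prec\phi$.

In this subsection the blocks and $x_j,y_j,\delta_j,h_j,\chi_j,w_j$ belong to $\psi$. Multipliers commute, so Proposition 9 for $Y$ gives $\|f\|_X\asymp\|(\|w_j*f\|_X)_j\|_{\ell^q}$. By Lemma 8, uniformly over $\phi$-flat intervals $I$,
$$\|g\|_p\asymp\big\|(\|w_j*g\|_p)_j\big\|_{\ell^q},\qquad\operatorname{sp}g\subset I.\tag{4.1}$$

*Step 1: a $\phi$-flat interval meets boundedly many blocks of $\psi$.*

Suppose not. The gaps $[x_j,x_{j+1}]$ have lengths tending to infinity, and each block meets at most four consecutive gaps. So, for any $m$ and $R$, some flat $I$ contains $m$ intervals $[n_i,n_i+R]$ with integer endpoints, no two of which meet the same block.

Let $\operatorname{sp}g_i\subset[n_i,n_i+R]$ and $\|g_i\|_p=1$. Applying (4.1) to each $g_i$ and to their sum gives
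$$\Big\|\sum_ig_i\Big\|_p\asymp m^{1/q},$$
with constants independent of $m$ and $R$. We test this in two ways.

First take $g_i=\pm z^{n_i}$. If $p<\infty$, Khinchin's inequality forces $q=2$. If $p=\infty$, taking all signs positive forces $q=1$.

Next take $g_i=z^{n_i}P_R(\zeta_iz)$, where $P_R=(1+z)^R/\|(1+z)^R\|_p$ and the $\zeta_i$ are the $m$th roots of unity. As $R\to\infty$, $P_R\to0$ uniformly on closed arcs that avoid $1$. So $\|\sum g_i\|_p\to m^{1/p}$, uniformly in the $n_i$. This forces $q=p$.

The two conclusions are compatible only if $p=q=2$. This proves Step 1. By Lemma 5(4) we get $N_\psi\lesssim N_\phi$, which settles the case $1<p<\infty$.

*Step 2: if $p\le1$ or $p=\infty$, then $\Delta_\psi$ is bounded on $\phi$-flat intervals.*

By (2.3) and Step 1, it suffices to bound $\operatorname{dist}(y_j,\partial I)/h_j$ for $y_j\in I$. Since $\chi_j=\sum_{l\le j}w_l$, Step 1 and (4.1) give
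$$\|\chi_j*g\|_p\lesssim\|g\|_p,\qquad\operatorname{sp}g\subset I.$$
Suppose the ratio is unbounded, and let $Q$ be any trigonometric polynomial. Put $H=\lceil h_j\rceil+1\asymp h_j$ and
$$g(z)=z^{\lfloor y_j\rfloor+H}Q(z^{2H}).$$
For suitable $I$ and $j$ we have $\operatorname{sp}g\subset I$. The multiplier $\chi_j$ keeps the terms that come from negative frequencies of $Q$ and annihilates the others. So the Riesz projection is $L^p$-bounded, a contradiction.

Lemma 6 now gives $\psi\prec\phi$.

### Sufficiency in (b)

We also allow $D^\eta$ to be the identity, with $\theta_\eta=0$. The condition on monomials says that
$$\psi-\theta_\mu=\phi-\theta_\eta+O(1).\tag{4.2}$$
Hence $\Delta_{\theta_\mu}\le\Delta_{\psi+\theta_\eta}+O(1)$, and so $\theta_\mu\prec\phi\sim\psi$. The hypotheses are therefore symmetric in $(X,\eta)$ and $(Y,\mu)$. It suffices to prove
$$\|\lambda*g\|_Y\lesssim\|g\|_X,\qquad\lambda=e^{\theta_\eta-\theta_\mu}.\tag{4.3}$$

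Put $\Theta=\phi+\psi+\theta_\eta+\theta_\mu$, so that $\Theta\prec\phi$. Suppose $\Delta_\Theta(I)=O(1)$ and $\operatorname{sp}f\subset I$. Denote chords over $I$ by bars. Lemmas 8 and 10, together with (3.2) and (4.2), give
$$\|D^\mu f\|_Y\asymp\|e^{\bar\psi-\bar\theta_\mu}*f\|_p\asymp\|e^{\bar\phi-\bar\theta_\eta}*f\|_p\asymp\|D^\eta f\|_X.$$
So (4.3) holds when $\operatorname{sp}g\subset I$.

It follows that (4.3) holds uniformly when $\operatorname{sp}g$ lies in a block $I_k$ of $\phi$. If $p\le1$ or $p=\infty$, this is because $\Delta_\Theta(I_k)=O(1)$. Otherwise $I_k$ is a union of boundedly many $\Theta$-flat intervals. By Lemma 8 and the Riesz theorem, the corresponding pieces of $g$ have $X$-norm $\lesssim\|g\|_X$, and we add their estimates.

Finally let $g$ be any polynomial. Let $w_k$ and $w_j'$ be the partitions of unity for $\phi$ and $\psi$, and put $g_k=\lambda*w_k*g$. Since $\phi\prec\psi$, each block of $\psi$ meets boundedly many blocks of $\phi$. So for each $j$, boundedly many $w_j'*g_k$ are nonzero. Proposition 9 gives
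$$\|\lambda*g\|_Y\lesssim\big\|(\|w'_j*g_k\|_Y)_{j,k}\big\|_{\ell^q}\asymp\big\|(\|g_k\|_Y)_k\big\|_{\ell^q}\lesssim\big\|(\|w_k*g\|_X)_k\big\|_{\ell^q}\asymp\|g\|_X.$$

### The remaining parts

For (a), let $D^\eta$ be the identity. If $\psi=\phi+\theta_\mu+O(1)$, then $\phi\prec\psi$ and $\theta_\mu\prec\psi$. So $\phi\sim\psi$ is equivalent to $\theta_\mu\prec\phi$. By Section 2, there is always a space $Z$ with profile $\phi+\theta_\mu+O(1)$.

For (d), part (a) gives $\|f\|_X\asymp\|D^\mu f\|_Z$. Apply Lemma 7 to $Z$ and $Y$.

For sufficiency in (c), choose $\eta,\mu$ with $\theta_\eta=\phi+O(1)$ and $\theta_\mu=\psi+O(1)$, and apply (b). ∎

## 5. Bloch, Besov and Bergman spaces

Put $W_X(r)=[\mathbf 1_{[r,1)}]_X$. The equivalence of (i) and (ii) below is standard. The implication from (iii) to (ii) is a variant of a lemma of Li and Wang [LW].

**Lemma 11.** Let $(\phi,W)$ be $(\phi_X,W_X)$ or $(\theta_\mu,\widehat\mu)$. The following are equivalent: (i) $W$ is doubling; (ii) $\phi(x)-\phi(2x)$ is bounded; (iii) $\Delta_\phi([x,3x])$ is bounded. In that case
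$$\phi(x)=\log W\big(\tfrac x{x+1}\big)+O(1),\qquad\Delta_\phi([x,y])=\phi(x)-\phi(y)+O(1),\tag{5.1}$$
and hence $1+\Delta_\phi([x,y])\asymp\ell_W(\frac x{x+1},\frac y{y+1})$.

*Proof.* Since $\theta_\mu(x)=\log\mu_{2x}+O(1)$, the second case follows from the first with $q=1$. Put $a=e^\phi$ and $w(t)=W(e^{-t})$. Then (i) means $w(2t)\lesssim w(t)$, and always $w(1/x)\le e\,a(x)$.

Under (i), the bound $r^x\le\sum_{j\ge0}e^{-j}\mathbf 1_{\{r\ge e^{-(j+1)/x}\}}$ gives $a(x)\asymp w(1/x)$. This proves (ii) and the first formula.

Under (ii), the bound $r^x\le\mathbf 1_{\{r\ge e^{-K/x}\}}+e^{-K/2}r^{x/2}$ with large $K$ gives $a(x)\lesssim w(K/x)$. Hence $w(2K/x)\le e\,a(x/(2K))\lesssim w(K/x)$, which is (i). Also $\phi(\frac{x+y}2)=\phi(y)+O(1)$, which gives the second formula and (iii).

Under (iii), formula (2.1) shows that $d\phi'$ has mass $O(1/x)$ on $[3x/2,5x/2]$. Sum over a geometric sequence and use $\phi'(\infty)=0$. This gives $|\phi'(x)|\lesssim1/x$, and hence (ii). ∎

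**Proposition 12.** Let $p\le1$ or $p=\infty$, and let $W_X$ be doubling. Then $\phi_X\sim\phi_Y$ if and only if $\ell_{W_X}\asymp\ell_{W_Y}$. If also $\ell_{\widehat\eta}\lesssim\ell_{W_X}$, then
$$\|D^\mu f\|_Y\asymp\|D^\eta f\|_X\iff \ell_{W_Y}\asymp\ell_{W_X}\ \text{ and }\ W_Y/\widehat\mu\asymp W_X/\widehat\eta .$$

*Proof.* Each condition in the first assertion forces $W_Y$ to be doubling, so Lemma 11 identifies them. In the second assertion $\widehat\eta$ is doubling, and so $\theta_\eta\prec\phi_X$. When $W_Y$ is doubling, both (4.2) and $W_Y/\widehat\mu\asymp W_X/\widehat\eta$ force $\widehat\mu$ to be doubling. They are then equivalent by (5.1). Apply Theorem 1(b). ∎

**Proof of Theorem 2.** Parts (b) and (c) follow from Proposition 12 and Theorem 1(c), with $X=H^\infty_{\widehat\eta}$ and $Y=H^\infty_v$.

For (a), let $\phi$ and $\psi$ be the profiles of $H^\infty_{\widehat\eta}$ and $H^\infty_{\widehat\mu}$. By (5.1), $\phi=\theta_\eta+O(1)$. Lemmas 8 and 10 then give
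$$\|f\|_{\mathcal B^\eta}\asymp\|f\|_\infty\quad\text{if }\operatorname{sp}f\subset I\text{ and }\Delta_\phi(I)=O(1).\tag{5.2}$$
The same holds for $\mu$ and $\psi$ if $\mu\in\widehat{\mathcal D}$.

Suppose $\mathcal B^\eta\subset\mathcal B^\mu$. The inclusion is continuous, so testing on monomials gives $\psi\le\theta_\mu+O(1)$. As in [MPR],
$$\mu_{2x+1}=(2x+1)\int_0^1r^{2x}\widehat\mu(r)\,dr\le4e^{\psi(3x/2)}.$$
So $\psi(x)-\psi(3x/2)$ is bounded, and $\mu\in\widehat{\mathcal D}$ by Lemma 11.

Let a $\psi$-flat interval contain integers $n_1,\dots,n_m$, no two in the same block of $\phi$. For $f=\sum z^{n_i}$, Proposition 9 gives $\|f\|_{\mathcal B^\eta}\lesssim1$, while (5.2) gives $\|f\|_{\mathcal B^\mu}\asymp m$. So $m$ is bounded. As in Step 1, $N_\phi$ is then bounded on $\psi$-flat intervals. By (5.1), $\Delta_\phi\lesssim N_\phi$. Lemmas 6 and 11 now give $\ell_{\widehat\eta}\lesssim\ell_{\widehat\mu}$.

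Conversely, assume the two conditions, and use the blocks of $\psi$. By (2.3) on $[y_j/2,3y_j/2]$, we have $\delta_jy_j=O(1)$. So on $[0,\infty)$, $\chi_j(x)=\widetilde\chi(\delta_j(x-y_j))$ for one fixed $\widetilde\chi\in C_c^\infty(\mathbb R)$. By Fourier inversion, $w_j*f$ is an integral of rotations of $f$ against a measure of bounded mass. Both $\Delta_\phi$ and $\Delta_\psi$ are bounded on the blocks, so Proposition 9 and (5.2) give
$$\|f\|_{\mathcal B^\mu}\asymp\sup_j\|w_j*f\|_\infty\asymp\sup_j\|w_j*f\|_{\mathcal B^\eta}\lesssim\|f\|_{\mathcal B^\eta}.\qquad∎$$

**Proof of Corollary 3.** For $d\eta=(1-r^2)^{k-1}dr$, the beta integral gives
$$D^\eta h=\tfrac2{(k-1)!}(z^kh)^{(k)}.\tag{5.3}$$

(a) For $kp>1$, a standard quasi-norm on $B_p$ is therefore $\|D^\eta f\|_X$, where $X$ is the Bergman space with weight $(1-r)^{kp-2}$. Here $W_X/\widehat\eta\asymp(1-r)^{-1/p}$, and Proposition 12 gives the criterion. If $d\nu=\widehat\mu^p(1-r)^{-2}dr$ belongs to $\mathcal D$, then for large $K$ and $r\ge\frac12$,
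$$\widehat\nu(r)\lesssim\nu\big([r,1-\tfrac{1-r}K)\big)\lesssim\frac{\widehat\mu(r)^p}{1-r}\lesssim\nu([2r-1,r))\lesssim\widehat\nu(r).$$

(b) Put $\phi(x)=\frac1p\log\omega_{px}$. By Lemma 11, $1+\Delta_{\theta_\mu}([x,y])\asymp1+\log\frac{1+y}{1+x}$. So, in both ranges of $p$, $\theta_\mu\prec\phi$ holds exactly when $\frac{1+y}{1+x}$ is bounded over $\phi$-flat intervals $[x,y]$. For $p\le1$ this uses Lemma 6.

This boundedness implies (1.1) for large $K$. The converse follows from the superadditivity of $\Delta_\phi$. Now apply Theorem 1(a). For the last assertion, write $f=f(0)+zh$, note that $\|f\|_{A^p_\omega}\asymp|f(0)|+\|h\|_{A^p_\omega}$, and use (5.3) with $k=1$. ∎

**Examples.**

1. The tails $\widehat\mu(r)=\log^{-\alpha}\frac e{1-r}$, $\alpha>0$, all give the same space $\mathcal B^\mu\ne\mathcal B$. The tails $\exp(-\log^\gamma\frac1{1-r})$, $0<\gamma\le1$, give a strictly increasing chain of spaces that ends at $\mathcal B$.
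2. Let $\theta$ interpolate $-\sqrt x$ linearly at $0,1,2,4,8,\dots$, and choose $\mu$ with $\theta_\mu=\theta+O(1)$. Each flat interval of the unweighted space $A^p$ meets boundedly many linear pieces of $\theta$, but $\Delta_\theta([x,3x])$ is unbounded. So for this non-doubling $\mu$, a weight $\nu$ with $\|D^\mu f\|_{A^p_\nu}\asymp\|f\|_{A^p}$ exists for every $1<p<\infty$ and for no $p\le1$. The two nontrivial forms of $\prec$ therefore differ.

## 6. Proof of Theorem 4

Iterating the definition of $\mathcal M$ gives $\beta>0$ with $\omega_{Kx}\lesssim K^{-\beta}\omega_x$ for $K\ge1$ and $x\ge p$. We claim that
$$\int\widehat\mu(r^K)^pr^{Kx}\,d\omega\lesssim K^{-\beta}\int\widehat\mu(r)^pr^x\,d\omega,\qquad x\ge p,\quad K=1,2,4,\dots\tag{6.1}$$
Let $K\ge2$. Doubling gives $\widehat\mu(e^{-t})\lesssim(1+xt)^\alpha\widehat\mu(e^{-1/x})$ for some $\alpha$. Hence $\widehat\mu(\rho)^p\rho^{x/2}\lesssim\widehat\mu(e^{-1/x})^p$ for all $\rho$. So the left side of (6.1) is
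$$\lesssim\widehat\mu(e^{-1/x})^p\,\omega_{Kx/2}\lesssim K^{-\beta}\widehat\mu(e^{-1/x})^p\,\omega_x.$$
Choose $K_0$ with $e\,\omega_{K_0x}\le\omega_x/2$ for all $x\ge p$, and put $\rho=e^{-1/(K_0x)}$. Then $\widehat\omega(\rho)\le e\,\omega_{K_0x}\le\omega_x/2$. Therefore
$$\int\widehat\mu^pr^x\,d\omega\ge\tfrac12\widehat\mu(\rho)^p\omega_x\gtrsim\widehat\mu(e^{-1/x})^p\omega_x.$$
This proves (6.1).

Let $f$ be a nonconstant polynomial and put $g=D^\mu f$. Since $|g(0)|\le M_p(r,g)$, we may subtract the constant term and assume $g(0)=0$. Apply Lemma 7 to $g/z$ with $s=p$. It gives a series $S(r)=\sum a_ir^{s_i}$, with $a_i>0$ and $s_i\ge p$, such that
$$M_p^p(r,g)\lesssim S(r)\lesssim M_p^p(\max(r,1/e),g).$$

We have $f(z)=\int g(s^2z)s\,d\mu(s)$. Split this integral at the points $r^{2^j}$, $j\ge0$, where $r=|z|$. With $g^*(z)=\sup_{0\le t\le1}|g(tz)|$ we obtain
$$|f(re^{i\vartheta})|\le\sum_{j\ge0}\widehat\mu(r^{2^j})\,g^*(r^{2^j}e^{i\vartheta}).$$
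By the maximal theorem and (6.1), the $p$th power of the $L^p(d\vartheta\,d\omega)$ norm of the $j$th term is
$$\lesssim\int\widehat\mu(r^{2^j})^pS(r^{2^j})\,d\omega\lesssim2^{-j\beta}\int\widehat\mu^pS\,d\omega\lesssim2^{-j\beta}\|g\|^p_{A^p_{\widehat\mu^p\omega}}.$$
Summing over $j$ proves the first assertion.

To obtain (1.2), write $f=\sum_{j<k}\widehat f(j)z^j+z^kh$ and apply the first assertion to $h$, using (5.3). The necessity of $\omega\in\mathcal M$ is known. Testing (1.2) on monomials gives $\omega_x\lesssim x^{kp}\int r^x(1-r)^{kp}d\omega$ for $x\ge1$, and this characterizes $\mathcal M$ by [PR2, (1.2)]. ∎

## References

- [AD] E. Abakumov, E. Doubtsov, *Moduli of holomorphic functions and logarithmically convex radial weights*, Bull. London Math. Soc. 47 (2015).
- [BMNP] C. Bellavita, Á. M. Moreno, G. Nikolaidis, J. Á. Peláez, *Fractional Volterra-type operator induced by radial weight acting on Hardy space*, arXiv:2506.18122.
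- [EK] P. Erdős, T. Kővári, *On the maximum modulus of entire functions*, Acta Math. Acad. Sci. Hungar. 7 (1956).
- [HL1] A. Harutyunyan, W. Lusky, *On the boundedness of the differentiation operator between weighted spaces of holomorphic functions*, Studia Math. 184 (2008), 233–247.
- [HL2] A. Harutyunyan, W. Lusky, *On $L_1$-subspaces of holomorphic functions*, Studia Math. 198 (2010).
- [LW] Y. Li, Z. Wang, *Strong and weak-type estimates for radial weighted Bergman projections*, arXiv:2607.10742.
- [Lu] W. Lusky, *On the isomorphism classes of weighted spaces of harmonic and holomorphic functions*, Studia Math. 175 (2006).
- [MP] Á. M. Moreno, J. Á. Peláez, *Duality of mixed norm spaces induced by radial one-sided doubling weight*, arXiv:2509.07536.
- [MPR] Á. M. Moreno, J. Á. Peláez, E. de la Rosa, *Fractional derivative description of the Bloch space*, Potential Anal. (2024), arXiv:2307.16603.
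- [PaP] M. Pavlović, J. Á. Peláez, *An equivalence for weighted integrals of an analytic function and its derivative*, Math. Nachr. 281 (2008).
- [PR1] J. Á. Peláez, J. Rättyä, *Weighted Bergman spaces induced by rapidly increasing weights*, Mem. Amer. Math. Soc. 227 (2014), no. 1066.
- [PR2] J. Á. Peláez, J. Rättyä, *Bergman projection induced by radial weight*, Adv. Math. 391 (2021), arXiv:1902.09837.
- [PRo] J. Á. Peláez, E. de la Rosa, *Littlewood–Paley inequalities for fractional derivative on Bergman spaces*, Ann. Fenn. Math. 47 (2022), 1109–1130.
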